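# A short parity proof of the finite homomorphism preservation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the homomorphism preservation theorem on every class of finite structures that is closed downwards under homomorphisms. Quantifier rank does not increase. From any finite structure we build two structures, out of the even and the odd sets of words of length $r$. Toggling one word shows that they agree up to quantifier rank $r$. Selecting one word from each odd set gives the required homomorphism.

## 1. The theorem and its history

Fix a finite relational signature. Write $A\to B$ if there is a homomorphism from $A$ to $B$. Write $A\equiv_r B$ if $A$ and $B$ satisfy the same first-order sentences, with equality, of quantifier rank at most $r$.

A formula is *existential positive* if it is built from atoms, $\top$ and $\bot$ using $\wedge$, $\vee$ and $\exists$. A class $X$ of finite structures is *downwards closed* if it contains every finite structure that has a homomorphism to a member of $X$. The class of all finite structures is an example.

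**Theorem 1.** *Let $X$ be a downwards-closed class of finite structures and let $r\ge 1$. Let $\varphi$ be a first-order sentence of quantifier rank at most $r$ that is preserved under homomorphisms between members of $X$. Then $\varphi$ is equivalent on $X$ to an existential positive sentence of quantifier rank at most $r$.*

Conversely, existential positive sentences are preserved under homomorphisms, by an immediate induction. So Theorem 1 contains the preservation theorem of Lopez [7, Theorem 7.5], which has no bound on the rank. The only other theorem of [7], the "generic preservation theorem", is a formal statement about lattices of sets. We prove it in Section 4 for completeness.

### Earlier proofs

The finite homomorphism preservation theorem is due to Rossman, who has given three proofs.

1. The proof in [8] is model-theoretic and increases the rank non-elementarily. Its core is [8, Corollary 5.14]. Lopez cites that result as "Rossman's Lemma" and deduces the theorem through a projective limit of topological spaces.
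2. The proof in [9] increases the rank polynomially. It relies on lower bounds in circuit complexity.
3. The proof in [10] is the simplest one I know of, and it does not increase the rank. It bounds the tree-depth of the minimal models of $\varphi$. To do so, it combines a generalised Cai–Fürer–Immerman construction with a cops-and-robber characterisation of existential positive definability. It also controls variable width and alternation height. Those refinements are not part of Lopez's theorem and are not treated here.

### What is new

The contribution is the proof. For *every* finite structure $A$ we write down two finite structures $A_0,A_1$ such that

$$A\;\to\;A_0\;\equiv_r\;A_1\;\to\;B$$

whenever $B$ satisfies the existential positive sentences of rank at most $r$ that hold in $A$. Both homomorphisms and Duplicator's strategy are explicit.

The construction applies to every model, so there is no reduction to minimal models. This is a real saving, because the homomorphism order on finite structures is not well-founded (consider the odd cycles). The proof also needs no cores, Gaifman graphs, tree-depth or cops-and-robber games. As a by-product, it gives Rossman's Lemma with no loss of rank (Corollary 4).

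The only outside fact used for Theorem 1 is the easy half of the Ehrenfeucht–Fraïssé theorem [6, Chapter 3]. In each of $r$ rounds, Spoiler picks an element of one of two structures and Duplicator picks an element of the other. If Duplicator can ensure that the chosen pairs form a partial isomorphism, then the structures are $\equiv_r$-equivalent.

Several ideas are borrowed. Even and odd twins that are locally translates of one another come from Cai, Fürer and Immerman [2], and their use for homomorphism preservation is Rossman's [10]. The shape of the displayed chain comes from [8]. Ding [3] uses a similar outline for the fluted fragment. The tree of words below is essentially the Ehrenfeucht–Fraïssé unravelling of Abramsky and Shah [1].

## 2. The proof

Fix $r\ge1$ and a finite structure $A$. A *word* is a sequence of at most $r$ elements of $A$, with repetitions allowed. A *play* is a word of length exactly $r$.

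### The sentence $\theta_A$

For each word $u=u_1\dots u_j$ define a formula $\theta_u(x_1,\dots,x_j)$ as follows.

- If $j=r$, then $\theta_u$ is the conjunction of all atoms $R(x_{i_1},\dots,x_{i_k})$ with $(u_{i_1},\dots,u_{i_k})\in R^A$.
- If $j<r$, then $\theta_u=\bigwedge_{a\in A}\exists x_{j+1}\,\theta_{ua}$.

Let $\theta_A$ be the sentence attached to the empty word. It is existential positive, has rank at most $r$, and holds in $A$.

As $A$ varies, only finitely many inequivalent sentences $\theta_A$ arise. Indeed, there are finitely many atoms in $x_1,\dots,x_r$, and $N$ possible formulas at length $j+1$ give at most $2^N$ at length $j$, up to equivalence.

### The structures $A_0$ and $A_1$

If the letter $a$ occurs in a word $u$, let $u[a]$ be the prefix of $u$ ending at the first occurrence of $a$. Let $V_a$ be the vector space over $\mathbb F_2$ whose basis is the set of all such prefixes. The *parity* of a vector is the sum of its coefficients. For a set $U$ of plays that all contain $a$, put

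$$U[a]=\sum_{w\in U}w[a]\;\in V_a .$$

This vector has the same parity as $|U|$. Every vector of $V_a$ has this form: extend each word in its support to a play.

For $\varepsilon\in\{0,1\}$, define the finite structure $A_\varepsilon$ as follows.

- Its elements are the pairs $(a,v)$ with $a\in A$ and $v\in V_a$ of parity $\varepsilon$. We say that $(a,v)$ lies *over* $a$.
- Its $R$-tuples are the tuples
$$\big((a_1,U[a_1]),\dots,(a_k,U[a_k])\big),\tag{1}$$
where $(a_1,\dots,a_k)\in R^A$, and $U$ is a set of plays, each containing all of $a_1,\dots,a_k$, with $|U|\equiv\varepsilon \pmod 2$.

The projection $(a,v)\mapsto a$ is a homomorphism $A_\varepsilon\to A$. Taking $U=\varnothing$ shows that $a\mapsto(a,0)$ is a homomorphism $A\to A_0$.

**Lemma 2.** $A_0\equiv_r A_1$.

*Proof.* For a play $w$, define
$$t_w(a,v)=(a,\;v+w[a])$$
on the elements of $A_0$ and $A_1$ that lie over letters of $w$. This map is an involution and changes parity. If $a_1,\dots,a_k$ occur in $w$, it sends the tuple (1) given by $U$ to the tuple given by the symmetric difference $U\mathbin{\triangle}\{w\}$. So $t_w$ is an isomorphism between the induced substructures of $A_0$ and $A_1$ lying over the letters of $w$.

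Duplicator plays as follows. When Spoiler picks $(w_i,v)$ in round $i$, in either structure, she answers
$$\big(w_i,\;v+(w_1\dots w_i)[w_i]\big)$$
in the other. After $r$ rounds, let $w=w_1\dots w_r$. Since $(w_1\dots w_i)[w_i]=w[w_i]$, every chosen pair is matched by $t_w$. Hence Duplicator wins. ∎

**Lemma 3.** *If $B\models\theta_A$, then $A_1\to B$.*

*Proof.* Choose witnesses for the quantifiers of $\theta_A$, from the outside in. This gives an element $g(u)\in B$ for each nonempty word $u$, such that
$$B\models\theta_u\big(g(u_1),\,g(u_1u_2),\dots,g(u)\big).$$
In particular, if $(a_1,\dots,a_k)\in R^A$ and a play $w$ contains $a_1,\dots,a_k$, then
$$\big(g(w[a_1]),\dots,g(w[a_k])\big)\in R^B.\tag{2}$$

Fix a linear order on $A$. From each set $U$ of plays with $|U|$ odd, select a play $\ell(U)$ by this rule:

> Start with the empty word. While the current word $u$ is shorter than $r$, append the least letter $b$ such that an odd number of plays in $U$ begin with $ub$.

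Such a letter exists, because at each stage an odd number of plays in $U$ begin with $u$. At the end $u$ has length $r$ and begins some play in $U$, so $\ell(U)\in U$.

We claim that if all plays in $U$ contain $a$, then $\ell(U)[a]$ depends only on $a$ and the vector $U[a]$. Suppose that the current word $u$ does not yet contain $a$. Then a play $w\in U$ begins with $ub$ if and only if $w[a]$ does. So, modulo 2, the number of plays in $U$ beginning with $ub$ is the sum of the coefficients in $U[a]$ of the words beginning with $ub$. Thus $U[a]$ determines every step of the rule, up to and including the step that first appends $a$. This proves the claim.

It follows that
$$h(a,U[a])=g\big(\ell(U)[a]\big)$$
is a well-defined map from $A_1$ to $B$. It sends the tuple (1) to the tuple in (2) for the play $w=\ell(U)\in U$. So $h$ is a homomorphism. ∎

**Proof of Theorem 1.** Let $\psi$ be the disjunction of the sentences $\theta_A$ over all $A\in X$ with $A\models\varphi$, keeping one from each equivalence class. This is a finite disjunction, so $\psi$ is existential positive of rank at most $r$. Every model $A\in X$ of $\varphi$ satisfies $\theta_A$, and hence $\psi$.

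Conversely, let $B\in X$ satisfy $\psi$. Then $B\models\theta_A$ for some model $A\in X$ of $\varphi$. The structures $A_0$ and $A_1$ are finite and map to $A$, so they belong to $X$. By Lemmas 2 and 3,
$$A\to A_0\equiv_r A_1\to B .$$
Each step preserves $\varphi$, so $B\models\varphi$. ∎

**Example.** Let $A$ be a triangle and $r=2$. Then $A_0$ consists of a triangle, three disjoint edges and three isolated vertices. The graph $A_1$ consists of three disjoint two-edge paths and three isolated vertices. The two graphs have the same degree sequence, but $A_1$ maps to a single edge and $A_0$ does not.

## 3. Two by-products

Call $A$ a *retract* of $C$ if there are homomorphisms $A\to C\to A$ whose composite is the identity. Rossman [8, Corollary 5.14] obtains the following conclusion from agreement up to a much larger rank $\rho(r)$. Our construction gives $\rho(r)=r$.

**Corollary 4.** *Suppose that finite structures $A$ and $B$ satisfy the same existential positive sentences of rank at most $r$. Then they are retracts of finite structures $\widetilde A$ and $\widetilde B$, respectively, with $\widetilde A\equiv_r\widetilde B$.*

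*Proof.* Take the disjoint unions $\widetilde A=A_0\sqcup B_1$ and $\widetilde B=A_1\sqcup B_0$. Duplicator wins by using the strategy of Lemma 2 separately on $A_0,A_1$ and on $B_1,B_0$.

The maps $a\mapsto(a,0)$ and $(a,v)\mapsto a$ make $A$ a retract of $A_0$. Since $A\models\theta_B$, Lemma 3 gives $B_1\to A$. Hence $A$ is a retract of $\widetilde A$. The argument for $B$ is symmetric. ∎

**Corollary 5.** *Theorem 1 remains true if $\varphi$ may use infinite conjunctions and disjunctions, and counting quantifiers $\exists^{\ge m}$, each adding one to the rank. The resulting existential positive sentence is still first-order.*

*Proof.* In Hella's bijective game [4], Duplicator announces a bijection $f$ in each round, and Spoiler then chooses a pair $(x,f(x))$. A win for Duplicator in $r$ rounds implies agreement on all sentences of rank at most $r$ in this logic [4, 5].

In Lemma 2, suppose that the moves so far lie over the word $u$. Duplicator's next answer is given by the bijection $(a,v)\mapsto(a,v+(ua)[a])$ from $A_0$ to $A_1$, which she can announce in advance. So she wins the bijective game. The rest of the proof is unchanged. ∎

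## 4. The topological statements of [7]

Let $\tau$ be a topology on a set $X$. Let $\mathcal L'\subseteq\mathcal L$ be lattices of subsets of $X$, both containing $\varnothing$ and $X$. (For $\mathcal L'$ this convention is implicit in [7], whose proof also needs it.) Put $\mathcal D=\tau\cap\mathcal L$, and write $\langle\cdot\rangle$ for the generated topology.

Lopez calls the space *logically presented pre-spectral* if every member of $\mathcal D$ is compact in $\langle\mathcal D\rangle$. The generic preservation theorem [7, Theorem 3.4] states that the following are equivalent:

1. $\mathcal D=\mathcal L'$, and every member of $\mathcal L'$ is compact in $\langle\mathcal L'\rangle$.
2. $\langle\mathcal D\rangle=\langle\mathcal L'\rangle$, and every member of $\mathcal D$ is compact in $\langle\mathcal D\rangle$.

The proof only unwinds the definitions, and we claim no novelty for it. Statement 1 gives statement 2 by substitution. Assume statement 2. Then $\mathcal L'\subseteq\langle\mathcal D\rangle\cap\mathcal L\subseteq\mathcal D$. Each member of $\mathcal D$ is a union of members of $\mathcal L'$. By compactness it is a finite such union, so it lies in $\mathcal L'$. Thus $\mathcal D=\mathcal L'$, and statement 1 follows.

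Lopez's proof of Theorem 7.5 also shows that a downwards-closed class $X$ of finite structures is logically presented pre-spectral. Here $\tau$ consists of the homomorphism-closed subsets of $X$, and $\mathcal L$ of the first-order definable ones.

This too follows from Section 2. Let $\theta_{A^1},\dots,\theta_{A^m}$ be the disjuncts of $\psi$. The structures $(A^1)_1,\dots,(A^m)_1$ are models of $\varphi$ in $X$, and every model of $\varphi$ in $X$ receives a homomorphism from one of them. So any cover of the models of $\varphi$ by homomorphism-closed sets has a subcover with at most $m$ members.
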